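\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newcommand{\R}{\mathbb R}
\newcommand{\V}{\mathcal V}
\newcommand{\T}{\mathcal T}
\newcommand{\HH}{\mathcal H}
\newcommand{\m}{\mathbf m}
\newcommand{\jx}{\langle x\rangle}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\diag}{diag}
\allowdisplaybreaks

\begin{document}

\title[A critical Grushin-type problem]{Full non-degeneracy and multi-ring solutions for a critical Grushin-type problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study positive solutions of $-\Delta u=Ku^{n/(n-2)}/|y|$ in $\R^k\times\R^{n-k}$ whose bubbles lie on regular polygons. For all $n\ge5$ and $k\ge2$ we construct solutions with any number of polygons in mutually orthogonal planes, with no relation between the numbers of vertices. If the critical point of $K$ is non-degenerate, we prove that the kernel of the linearized operator in the whole energy space is generated by rotations, we compute the Morse index, and we prove local uniqueness among symmetric solutions. An example shows that the description of the kernel can fail at a degenerate critical point. Non-degeneracy was previously known in a class of symmetric functions, for $n\ge8$ and $(n+1)/2\le k<n-3$.
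\end{abstract}

\maketitle

\section{Introduction}

After the Cayley transform, prescribing the Webster scalar curvature of the CR sphere amounts to solving a critical equation on the Heisenberg group \cite{JL}. For cylindrically symmetric functions, that equation is the case $h=1$ of the Grushin-type problem
\begin{equation}\label{grushin}
-\Delta_Yw-4|Y|^2\Delta_zw=R\,w^{\frac{n_1+2h+2}{n_1+2h-2}},\qquad (Y,z)\in\R^{n_1}\times\R^h .
\end{equation}
Let $n_1=2k-2$ and $R=4K(z)$. The substitution $w(Y,z)=u(y,z)$, $|y|=|Y|^2$, leads to
\begin{equation}\label{eq}
-\Delta u=K\frac{u^p}{|y|},\qquad u>0,\quad u\in D^{1,2}(\R^n),\quad x=(y,z)\in\R^k\times\R^h .
\end{equation}
Here and below $n=k+h$, $s=n-2$ and $p=n/(n-2)$.

Two-peak solutions of \eqref{eq} were found by Cao, Peng and Yan \cite{CPY}. Wang, Wang and Yang \cite{WWY} obtained infinitely many solutions, using the idea of Wei and Yan \cite{WY} of taking the number of bubbles as the large parameter. Chen and Wang \cite{CW} placed bubbles on two parallel circles, for $n\ge7$ and $k\ge(n+1)/2$. The building block of these constructions is
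$$
U(x)=\bar c\,\big((1+|y|)^2+|z|^2\big)^{-s/2},\qquad \bar c=(s(k-1))^{s/2},
$$
which solves \eqref{eq} with $K=1$. We use two known facts, valid for $2\le k\le n-1$ \cite{FMS,CFMS}. First, $U$ is an extremal of the Hardy--Sobolev inequality, so that
$$L_0=-\Delta-V_0,\qquad V_0=pU^{p-1}/|y|,$$
has Morse index one. Second, the kernel of $L_0$ in $D^{1,2}(\R^n)$ is spanned by $\frac s2U+x\cdot\nabla U$ and $\partial_{z_1}U,\dots,\partial_{z_h}U$.

Throughout the paper $d$ and $N$ are integers and
$$
n\ge5,\qquad k\ge2,\qquad 2\le 2N\le d\le h,\qquad z=(z^*,z')\in\R^d\times\R^{h-d}.
$$
In particular $s\ge4$ if $N\ge2$. Our hypotheses on $K$ are the following. Derivatives in them are taken in the variables $(r,z')$, where $r=|z^*|$.

\smallskip\noindent
${\bf(K_1)}$: $K=K(r,z')\ge0$ is bounded, and has an isolated critical point $(r_0,z_0')$ with $r_0>0$, $K(r_0,z_0')=1$ and $\deg(\nabla K,(r_0,z_0'))\ne0$.

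\noindent
${\bf(K_2)}$: $K$ is $C^2$ near $(r_0,z_0')$, and $\Delta K(r_0,z_0')<0$.

\noindent
${\bf(K_3)}$: The matrix $D^2K(r_0,z_0')$ is invertible.
\smallskip

Let $e_1,\dots,e_h$ be the standard basis of $\R^h$ and $\Pi_\alpha=\operatorname{span}\{e_{2\alpha-1},e_{2\alpha}\}$. Given $\m=(m_1,\dots,m_N)$, let $I$ be the set of pairs $i=(\alpha,j)$ with $1\le\alpha\le N$ and $j\in\mathbb Z/m_\alpha\mathbb Z$. Given also $r_\alpha$, $z'_\alpha$ and $\mu_\alpha$, put $\mu_i=\mu_\alpha$ and
\begin{gather*}
\nu_i=\cos\frac{2\pi j}{m_\alpha}\,e_{2\alpha-1}+\sin\frac{2\pi j}{m_\alpha}\,e_{2\alpha},\qquad P_i=(0,r_\alpha\nu_i,z'_\alpha),\\
U_i=\mu_i^{s/2}U(\mu_i(x-P_i)),\qquad W=\sum_{i\in I}U_i .
\end{gather*}
The points $P_{(\alpha,j)}$ form the $\alpha$-th \emph{ring}. The function $W$ is invariant under
$$\Gamma=D_{m_1}\times\dots\times D_{m_N}\times\{\pm1\}^{d-2N},$$
where the dihedral group $D_{m_\alpha}$ acts on $\Pi_\alpha$ and the signs act on $z_{2N+1},\dots,z_d$. A sequence of parameters is \emph{admissible} if
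$$
\min_\alpha m_\alpha\to\infty,\qquad (r_\alpha,z'_\alpha)\to(r_0,z_0'),\qquad C^{-1}\le\mu_\alpha m_\alpha^{-\frac{n-2}{n-4}}\le C .
$$
A sequence of solutions $u$ of \eqref{eq} is \emph{polygonal} if, for an admissible sequence of parameters, $u$ is $\Gamma$-invariant and $u/W\to1$ uniformly in $\R^n$.

Liu and Wang \cite{LW} proved the following result. We state it with the weighted bound given by their reduction (see also the proof of \cite[Lemma 2.1]{GGZ}); their cut-off function is absorbed in the error.

\begin{thmA}
Let $d=2$, $N=1$ and $\frac{n+1}2\le k<n-1$. Assume ${\bf(K_1)}$, ${\bf(K_2)}$, and that $K$ is $C^3$ near $(r_0,z_0')$. For all large $m$, problem \eqref{eq} has a $\Gamma$-invariant solution $u_m$ such that, for admissible parameters,
\begin{equation}\label{weak}
|u_m-W|\le o(1)\sum_{i\in I}\mu_i^{s/2}(1+\mu_i|x-P_i|)^{-\frac s2-\frac{n-4}{n-2}} .
\end{equation}
\end{thmA}

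These solutions are polygonal, by Lemma \ref{upgrade}. Gao, Guo and Zhou \cite[Theorem 1.1]{GGZ} assumed in addition ${\bf(K_3)}$, $n\ge8$ and $\frac{n+1}2\le k<n-3$. They showed that the linearized operator at $u_m$ has no non-zero \emph{$\Gamma$-invariant} function in its kernel. For $d=4$ and the same $n,k$, they then followed Guo, Musso, Peng and Yan \cite{GMPY} and added a second ring of $q$ bubbles, where $m$ is even and $q$ is large depending on $m$ \cite[Theorem 1.3]{GGZ}.

Our first result determines the whole kernel, for every $n\ge 5$, every $k\ge2$ and any number of rings.

\begin{theorem}\label{nondeg}
Assume ${\bf(K_1)}$--${\bf(K_3)}$, and let $\iota$ be the number of positive eigenvalues of $D^2K(r_0,z_0')$. For all but finitely many terms $u$ of a polygonal sequence, the kernel of $L=-\Delta-pKu^{p-1}/|y|$ in $D^{1,2}(\R^n)$ has the basis
\begin{equation}\label{basis}
z_a\partial_{z_b}u-z_b\partial_{z_a}u,\qquad 1\le a\le2N,\quad a<b\le d,
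\end{equation}
and the Morse index of $L$ in $D^{1,2}(\R^n)$ is
$$(2+\iota)(m_1+\dots+m_N)+N(d+2N-4).$$
\end{theorem}

For the solutions of Theorem A the index is therefore $(2+\iota)m$, and the kernel is spanned by $z_1\partial_{z_2}u_m-z_2\partial_{z_1}u_m$. This function is odd in $z_2$, so \cite[Theorem 1.1]{GGZ} follows.

Polygonal solutions exist in the same range. Let $\zeta$ be the Riemann zeta function, and set
\begin{gather*}
\kappa=s|\mathbb S^{n-1}|\bar c^{\,2},\qquad B_1=\frac1{p+1}\int\frac{U^{p+1}}{|y|},\qquad B_2=\frac{|\Delta K(r_0,z_0')|}{p+1}\int\frac{z_1^2U^{p+1}}{|y|},\\
B_3=s\zeta(s)\kappa,\qquad \Lambda=\Big(\frac{B_3}{(2\pi r_0)^sB_2}\Big)^{1/(s-2)} .
\end{gather*}
Write $W_\m$ for $W$ with $(r_\alpha,z_\alpha')=(r_0,z_0')$ and $\mu_\alpha=\Lambda m_\alpha^{s/(s-2)}$.

\begin{theorem}\label{exist}
Assume ${\bf(K_1)}$ and ${\bf(K_2)}$. There is $m_0$ such that, for all $m_1,\dots,m_N\ge m_0$, problem \eqref{eq} has a $\Gamma$-invariant solution $u_\m$, radial in $y$. These solutions are polygonal as $\min m_\alpha\to\infty$.

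If ${\bf(K_3)}$ also holds, then $u/W_\m\to1$ uniformly for every polygonal sequence. Moreover there is $\delta>0$ such that, for $\min m_\alpha$ large, $u_\m$ is the only $\Gamma$-invariant solution with $|u/W_\m-1|\le\delta$.
\end{theorem}

Thus the numbers $m_\alpha$ may be comparable or of different orders, and of any parity, and ${\bf(K_3)}$ is not needed for gluing. It cannot be removed from Theorem \ref{nondeg}, except when it follows from ${\bf(K_2)}$, as it does for $h=2$. We show this for one ring.

\begin{theorem}\label{sharp}
Let $d=2$, $N=1$ and $h\ge3$. There are a function $K$ of class $C^3$ satisfying ${\bf(K_1)}$ and ${\bf(K_2)}$, and a polygonal sequence of solutions, such that $\dim\ker L\ge3$ for every term.
\end{theorem}

Going back to \eqref{grushin}, Theorem \ref{exist} gives the following.

\begin{corollary}
Let $n_1\ge2$ be even, $h\ge2$ and $(n_1,h)\ne(2,2)$. If $R/4$ satisfies ${\bf(K_1)}$ and ${\bf(K_2)}$, then for all large $m_1,\dots,m_N$ problem \eqref{grushin} has a positive cylindrically symmetric solution with $N$ rings of $m_1,\dots,m_N$ bubbles.
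\end{corollary}

To prove Theorem \ref{nondeg} we reduce $L$ to a matrix and diagonalize it by the discrete Fourier transform. This scheme is due to Musso and Wei \cite{MW}, who treated nodal solutions of the Yamabe equation. Liu and Sun \cite{LS} recently extended it to double crowns, using a uniform Newtonian bound for the projected inverse and the exact zeros of the Fourier blocks that come from symmetries. Lemma \ref{linear}(a) and Step 1 in the proof of Theorem \ref{nondeg} play these two roles here. Local Pohozaev identities are used for existence as in \cite{PWY,LW}, and for uniqueness and the linearized equation as in \cite{DLY,GMPY,GGZ}.

The main difficulty is that the matrix has non-zero eigenvalues of order $\mu_\alpha^{-4}$ and smaller, while we know only that $u=(1+o(1))W$. We do not refine this expansion. We show instead that symmetry forces the approximate kernel elements tangent to the sphere $|z^*|=r_\alpha$ to decay like dipoles. This gives each off-diagonal entry with a small relative error, and rotation invariance then determines the delicate diagonal entries.

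Section \ref{sec2} contains the proof of Theorem \ref{nondeg}, and Section \ref{sec3} those of Theorems \ref{exist} and \ref{sharp}. The appendices collect the Pohozaev identities, the potential estimates and some elementary inequalities.

\section{Non-degeneracy of the polygonal solutions}\label{sec2}

Fix an admissible sequence. All statements hold from some term on, and $C$ and $o(1)$ are uniform in $i,l\in I$. To prove such uniformity it suffices to consider arbitrary sequences of indices and to pass to subsequences, which we do without comment. Let $G$ be the fundamental solution of $-\Delta$, $\jx=1+|x|$ and $\|v\|=\|\nabla v\|_{L^2}$. Fix a smooth, radial, non-increasing function $\eta_0$, equal to $1$ on $B_{1/4}$ and to $0$ outside $B_{1/2}$. Put
$$
\gamma_0=1-\frac2s,\qquad \gamma=1-\frac1s,\qquad \ell_\alpha=\frac{2\pi r_\alpha\mu_\alpha}{m_\alpha},\qquad\text{so that}\quad m_\alpha\asymp\mu_\alpha^{\gamma_0},\quad\ell_\alpha^s\asymp\mu_\alpha^2 .
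$$
We use the weights
$$
\rho_i=1+\mu_i|x-P_i|,\quad \omega=\sum_i\rho_i^{-\gamma},\quad \V=\frac1{|y|}\sum_i\mu_i\rho_i^{-1-\gamma},\quad w_{i,\sigma}=\mu_i^{s/2}\rho_i^{-s-\sigma},
$$
and the norms $\|v\|_{*,w}=\sup|v|/w$ and $\|f\|_{**,w}=\sup|f|/(\V w)$. Note that $U_i\asymp w_{i,0}$. The balls $B_{R/\mu_i}(P_i)$, with $R$ fixed, are called \emph{cores}. A sequence $F$ with $|F|\le C\V$ is \emph{negligible at $i$} if $F/\V\to0$ uniformly on $B_{R/\mu_i}(P_i)$ for every $R$. When $i$ is given, $\hat v(x)=\mu_i^{-s/2}v(P_i+x/\mu_i)$.

For $a=(a_0,\vec a)\in\R^{1+h}$ let
$$
X_a=a_0\,x\cdot\nabla+\vec a\cdot\nabla_z,\qquad T_a=\tfrac s2a_0+X_a,\qquad Z_a=T_aU,
$$
and let $e_0=(1,0)$. Choose $\chi=(\chi_0,z\chi_1)$, with radial $\chi_0,\chi_1\in C_c^\infty(B_1)$, such that $\int\chi Z_a=a$. Choose $\varphi_a=a_0\varphi^0+(\vec a\cdot z)\varphi^1$, with radial $\varphi^0,\varphi^1\in C_c^\infty(B_1)$, such that $\int\chi\varphi_a=a$. Define $Z_{i,a}$ and $\varphi_{i,a}$ by $\hat Z_{i,a}=Z_a$ and $\hat\varphi_{i,a}=\varphi_a$, and set
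$$
\chi_i=\mu_i^{s/2+2}\chi(\mu_i(x-P_i)),\qquad \pi_iv=\int\chi_iv=\int\chi\hat v,\qquad \pi=(\pi_i)_{i\in I},
$$
and $E=\{v\in D^{1,2}:\pi v=0\}$.

The group $\Gamma$ acts on $a$ through $\vec a$. For $i=(\alpha,j)$ let $\Gamma_i$ be the stabilizer of $P_i$, let $\tau_i\in\Pi_\alpha$ be $\nu_i$ rotated by $\pi/2$, and let
\begin{equation}\label{tangent}
\T_i=\R\tau_i\oplus\bigoplus_{\beta\ne\alpha}\Pi_\beta\oplus\bigoplus_{2N<b\le d}\R e_b\subset\R^{1+h}.
\end{equation}
The summands are non-trivial, absolutely irreducible representations of distinct factors of $\Gamma_i$, and $\Gamma_i$ acts trivially on $\T_i^\perp$. Put $\sigma_i(a)=1$ if $a\in\T_i$, and $\sigma_i(a)=0$ otherwise.

In Lemmas \ref{linear}--\ref{off}, $u$ is any $\Gamma$-invariant function with $u/W\to1$ uniformly; it need not be a solution. We write $V=pKu^{p-1}/|y|$ and $L=-\Delta-V$. The quadratic forms of $L$ and $L_0$ are $Q$ and $Q_0$.

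\begin{lemma}\label{linear}
For every $f\in(D^{1,2})^*$ there are unique $v\in E$ and $c_l\in\R^{1+h}$ with
\begin{equation}\label{proj}
Lv=f+\sum_lc_l\cdot\chi_l .
\end{equation}
They satisfy $\|v\|_{*,w}\le C\|f\|_{**,w}$ and $|c_l|\le C\mu_l^{-s/2}w(P_l)\|f\|_{**,w}$ in each of these cases:
\begin{itemize}
\item[(a)] $w=w_{i,0}$;
\item[(b)] $w=w_{i,1}$, and the average of $f$ over $\Gamma_i$ is zero;
\item[(c)] $w=W$.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose first that $v$ is continuous, $|v|\le C\jx^{-\gamma}$ and $L_0v=c\cdot\chi$. By Liouville's theorem $v=G*(V_0v+c\cdot\chi)$. Repeated use of Lemma \ref{conv} gives $|v|\le C\jx^{-s}$, and so $v\in D^{1,2}$. Testing with the functions $Z_a$, we find
\begin{equation}\label{liouville}
c=0,\qquad v=Z_a\quad\text{with }a=\int\chi v .
\end{equation}

We now prove (a) and (b) as a priori estimates, assuming in (b) that $v$ also has zero average. In that case $\Delta v$ has zero integral over each ball centred at $P_i$. If $\|f\|_{**,w}$ is finite, so is $\|v\|_{*,w}$. In case (a) this is Lemma \ref{reg}(iii). In case (b) we then apply Lemma \ref{3G} twice, with $\sigma=\frac12$ and with $\sigma=1$.

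On the core at $P_l$ we have $w\asymp w(P_l)$ and $\V\asymp\mu_l/|y|$, by Lemma \ref{basic}. Testing \eqref{proj} with $\varphi_{l,a}$ gives
$$|c_l|\le C\mu_l^{-s/2}w(P_l)\big(\|v\|_{*,w}+\|f\|_{**,w}\big).$$
So it is enough to exclude that $\|v\|_{*,w}=1$ and $\|f\|_{**,w}\to0$. In that situation $F=|\Delta v|/w\le C\V$, and Lemma \ref{3G} gives
\begin{equation}\label{rep}
|v(x)|\le Cw(x)\big(G*F(x)+G*F(P_i)\big).
\end{equation}
For any choice of $l$, Lemma \ref{reg}(i) shows that $v(P_l+x/\mu_l)/w(P_l)$ and $\mu_l^{s/2}c_l/w(P_l)$ subconverge to a solution of $L_0v_\infty=c\cdot\chi$ with $\int\chi v_\infty=0$. If $|v_\infty|\le C\jx^{-\gamma}$, then $v_\infty=0$ and $c=0$ by \eqref{liouville}, so $F$ is negligible at $l$.

For $l=i$ this decay comes from the weight. Lemma \ref{basic}(iii) and \eqref{rep} then give $|v|\le(o(1)+C\omega)w$. This supplies the decay for every choice of $l$, so $F$ is negligible at all $l$, uniformly. Using Lemma \ref{basic}(iii) and \eqref{rep} again, we get $\|v\|_{*,w}\to0$, a contradiction.

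Case (a) with $f=0$ gives uniqueness. Existence follows from the Fredholm alternative and Lemma \ref{reg}(ii). By uniqueness, $v$ has zero $\Gamma_i$-average whenever $f$ has. Finally, (c) follows from (a) by writing $f=\sum_ifU_i/W$.
\end{proof}

\begin{lemma}\label{indexE}
The restriction of $Q$ to $E$ is non-degenerate and has index $|I|$.
\end{lemma}

\begin{proof}
Non-degeneracy is part of Lemma \ref{linear}. The space $E_0=\{v:\int\chi v=0\}$ is a complement of $\ker L_0$, so $Q_0$ is non-degenerate of index one on it. Choose $\psi\in E_0\cap C_c^\infty$ with $Q_0(\psi)<0$. By compactness there is $\theta<1$ such that
$$\int V_0v^2\le\theta\|v\|^2\quad\text{on }E_1=\{v\in E_0:Q_0(v,\psi)=0\}.$$
The rescaled copies of $\psi$ at the points $P_i$ lie in $E$, have disjoint supports, and make $Q$ negative. Hence the index is at least $|I|$.

It remains to show that $Q(v)>0$ if $v\ne0$ and $\hat v\in E_1$ at every $i$. Fix a large $R$. Let $v_i$ equal $v$ on $B_{R/\mu_i}(P_i)$ and be harmonic outside. This is an orthogonal projection of $v$ in $D^{1,2}$, and $\hat v_i\in E_1$. Outside $B_{2R/\mu_i}(P_i)$ we have $|v_i|\le C_R\|v_i\|\mu_i^{-s/2}|x-P_i|^{-s}$. Since $\Delta v_l$ is supported in the closed core at $P_l$, cutting off $v_i$ near that core gives, for $l\ne i$,
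$$
|(v_i,v_l)|\le \frac{C_R\|v_i\|\|v_l\|}{(\mu_i\mu_l|P_i-P_l|^2)^{s/2}}
\le\frac{C_R\|v_i\|^2}{(\mu_l|P_i-P_l|)^s}+\frac{C_R\|v_l\|^2}{(\mu_i|P_i-P_l|)^s}.
$$
By Lemma \ref{basic}(i), $\|\sum v_i\|^2=(1+o(1))\sum\|v_i\|^2$. As $\sum\|v_i\|^2=(v,\sum v_i)$, it follows that $\sum\|v_i\|^2\le(1+o(1))\|v\|^2$. Outside the cores $V\le CR^{-1/s}\V$. Therefore, by Lemma \ref{reg}(ii),
$$\int Vv^2\le\big(\theta+CR^{-1/s}+o(1)\big)\|v\|^2<\|v\|^2.\qedhere$$
\end{proof}

By Lemma \ref{linear} there are unique functions $\Psi_{i,a}\in\varphi_{i,a}+E$ and matrices $M_{li}$ with
$$L\Psi_{i,a}=\sum_l(M_{li}a)\cdot\chi_l .$$
Since $b\cdot M_{li}a=Q(\Psi_{i,a},\Psi_{l,b})$, the matrix $M=(M_{li})$ on $(\R^{1+h})^I$ is symmetric. It commutes with $\Gamma$. The functions $\Psi_{i,a}$ span a $Q$-orthogonal complement of $E$, so
\begin{equation}\label{reduction}
\pi:\ker L\to\ker M\ \text{ is an isomorphism},\qquad \ind L=|I|+\ind M .
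\end{equation}

\begin{lemma}\label{psi}
Let $|a|=1$ and $w=w_{i,\sigma_i(a)}$. Then $|\Psi_{i,a}|\le Cw$, $|\Delta\Psi_{i,a}|\le C\V w$, $|M_{li}a|\le C\mu_l^{-s/2}w(P_l)$, and
$$|\Psi_{i,a}-Z_{i,a}|\le\Big(o(1)+C\sum_{l\ne i}\rho_l^{-\gamma}\Big)w .$$
\end{lemma}

\begin{proof}
The first three bounds follow from Lemma \ref{linear} with $f=-L\varphi_{i,a}$, which has zero $\Gamma_i$-average if $a\in\T_i$. By Lemma \ref{reg}(i) and \eqref{liouville}, $\hat\Psi_{i,a}-Z_a\to0$ locally uniformly and $M_{ii}a\to0$. Thus $\Delta(\Psi_{i,a}-Z_{i,a})/w$ is negligible at $i$. Now apply Lemmas \ref{3G} and \ref{basic}(iii).
\end{proof}

\begin{lemma}\label{off}
Let $i\ne l$, $D=|P_i-P_l|$, $|a|=|b|=1$ and $\Theta=(\mu_iD)^{-s/2-\sigma_i(a)}(\mu_lD)^{-s/2-\sigma_l(b)}$. Then
$$
b\cdot M_{li}a=\frac{\kappa}{(\mu_i\mu_l)^{s/2}}\Big(\frac s2b_0+\frac{\vec b\cdot\nabla_z}{\mu_l}\Big)\Big(-\frac s2a_0+\frac{\vec a\cdot\nabla_z}{\mu_i}\Big)|x|^{-s}\Big|_{x=P_l-P_i}+o(\Theta).
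$$
In particular $|b\cdot M_{li}a|\le C\Theta$.
\end{lemma}

\begin{proof}
Write $\Psi=\Psi_{i,a}$, $\Psi'=\Psi_{l,b}$ and $\eta=\eta_0((x-P_l)/D)$. On the annulus $\mathcal O=\{D/8<|x-P_l|<3D/4\}$, the weights of $\Psi$ and $\Psi'$ are comparable to the constants
$$\bar w=\mu_i^{s/2}(\mu_iD)^{-s-\sigma_i(a)},\qquad \bar w'=\mu_l^{s/2}(\mu_lD)^{-s-\sigma_l(b)},$$
and $\Theta=D^s\bar w\bar w'$. Green's identity \eqref{green} reads
$$J(\Psi,\Psi')=\sum_{q\in I}\big[M_{qi}a\cdot\pi_q(\eta\Psi')-M_{ql}b\cdot\pi_q(\eta\Psi)\big].$$
The term $q=l$ equals $b\cdot M_{li}a$, and the term $q=i$ is zero. Any other term vanishes unless $B_{1/\mu_q}(P_q)$ meets the support of $\nabla\eta$. In that case the ball lies in $\mathcal O$, and by Lemma \ref{psi} the term is $O(\mu_q^{-s}\bar w\bar w')=O(\Theta(\mu_q|P_q-P_l|)^{-s})$. Lemma \ref{basic}(i) now gives $b\cdot M_{li}a=J(\Psi,\Psi')+o(\Theta)$.

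Rescale $\mathcal O$ to unit size. The function $\Psi/\bar w$ is bounded. Its Laplacian is bounded in $L^1$, because $D^{-s}\int_{\mathcal O}\V\le C\,G*\V(P_l)\le C$. By Caccioppoli's inequality it is bounded in $H^1$ near the support of $\nabla\eta$. The mean of $\omega$ over $\mathcal O$ is at most $C\sum_q(\mu_q\max\{D,|P_q-P_l|\})^{-\gamma}=o(1)$. Hence Lemma \ref{psi} and the formula for $U$ give $(\Psi-H)/\bar w\to0$ in $L^2$ of the rescaled annulus, where
$$H=\bar c\,\mu_i^{-s/2}\big(-\tfrac s2a_0+\mu_i^{-1}\vec a\cdot\nabla_z\big)|x-P_i|^{-s}.$$
The same holds for $\Psi'$ and the corresponding function $H'$. The form $J$ is antisymmetric, and by \eqref{defJ} it is bounded on $H^1\times L^2$. Therefore $J(\Psi,\Psi')=J(H,H')+o(\Theta)$, and \eqref{residue} evaluates $J(H,H')$.
\end{proof}

From now on $u$ is a polygonal sequence of solutions. Lemma \ref{balance}, with $c_l=0$, gives
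\begin{equation}\label{bal}
\mu_\alpha\nabla K(r_\alpha,z_\alpha')\to0,\qquad B_3\mu_\alpha^2\ell_\alpha^{-s}\to B_2 .
\end{equation}
For $i=(\alpha,0)$ let $\mathsf H=\lim D_z^2K(P_i)$. This matrix vanishes on $\T_i$, and equals $D^2K(r_0,z_0')$ in the basis $\nu_i,e_{d+1},\dots,e_h$.

\begin{lemma}\label{diagonal}
For $i=(\alpha,0)$ we have $\mu_\alpha^2\,b\cdot M_{ii}a\to(2-\frac s2)B_2a_0b_0-B_1\mathsf H\vec a\cdot\vec b$.
\end{lemma}

\begin{proof}
Drop the index $\alpha$, and put $\hat K(x)=K(P_i+x/\mu)$. Identity \eqref{linpoh}, with $\eta=\eta_0(x/\ell)$, gives
$$
\Big(\int\chi T_b\hat u\Big)\cdot M_{ii}a=\int\eta\,(X_b\hat K)\frac{\hat u^p\hat\Psi_{i,a}}{|y|}+J(\hat\Psi_{i,a},T_b\hat u).
$$
Here $\int\chi T_b\hat u\to b$. Let $K_2(z)=\frac12\mathsf Hz\cdot z$. By \eqref{bal}, $\mu^2X_b\hat K\to X_bK_2$. On the support of $\eta$ we have $|\mu^2X_b\hat K|\le C\jx^2$ and $\hat u+|\hat\Psi_{i,a}|\le CU$. So $\mu^2$ times the first term on the right tends to
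\begin{equation}\label{moment}
\int(X_bK_2)\frac{U^pZ_a}{|y|}=-\frac1{p+1}\int(X_aX_bK_2)\frac{U^{p+1}}{|y|}=2B_2a_0b_0-B_1\mathsf H\vec a\cdot\vec b .
\end{equation}
By Lemmas \ref{psi} and \ref{reg}(i), $\ell^s\hat\Psi_{i,a}(\ell x)\to-\frac s2a_0\bar c|x|^{-s}$ in $H^1_{loc}(B_{3/4}\setminus\{0\})$. With \eqref{neck} and \eqref{residue} this yields
$$\ell^sJ(\hat\Psi_{i,a},T_b\hat u)\to-\tfrac{s^2}4\kappa\HH(0)a_0b_0=-\tfrac s2B_3a_0b_0.$$
The lemma follows from \eqref{bal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nondeg}]
By \eqref{reduction}, we must find the kernel and the index of $M$.

{\bf Step 1.} \emph{Rotations.} For an antisymmetric $d\times d$ matrix $\Omega$ let $v_\Omega=\Omega z^*\cdot\nabla_{z^*}u$. For fixed $u$, the quotients $v_t=(u\circ e^{t\Omega}-u)/t$ satisfy $|\Delta v_t|\le C\jx^{-2}|v_t|/|y|$. Hence $\|v_t\|^2\le C\int|\nabla u|^2/|y|$, which is finite by Lemma \ref{reg}(i). Letting $t\to0$ gives $v_\Omega\in\ker L$.

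Since $\hat u\to U$, we have $\pi_iv_\Omega=r_\alpha\mu_\alpha(\Omega\nu_i+o(|\Omega|))$ for $i=(\alpha,j)$. The map $\Omega\mapsto\pi_iv_\Omega$ is defined on $\Lambda^2\R^d=(\nu_i\wedge\T_i)\oplus\Lambda^2\T_i$ and commutes with $\Gamma_i$. The space $\Lambda^2\T_i$ consists of tensor products of two different summands of \eqref{tangent} and of the characters $\Lambda^2\Pi_\beta$. None of these occurs in $\R^{1+h}$. By Schur's lemma, $\pi_iv_\Omega$ is obtained from $\Omega\nu_i$ by multiplying its component in each summand of \eqref{tangent} by a scalar. These scalars are $(1+o(1))r_\alpha\mu_\alpha$ and do not depend on $j$.

Let $\boldsymbol\tau_\alpha\in(\R^{1+h})^I$ have components $\tau_i$ on ring $\alpha$ and zero elsewhere. For $e\in\Pi_\alpha$ and $f\in\R^d\cap\Pi_\alpha^\perp$, let $[e,f]$ have components $(e\cdot\nu_i)f$ on ring $\alpha$ and zero elsewhere. Up to non-zero factors, $\pi$ maps the functions \eqref{basis} to the linearly independent vectors
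\begin{equation}\label{kervec}
\boldsymbol\tau_\alpha,\qquad [e,e_b]\quad(2N<b\le d),\qquad c[e,f]-c'[f,e]\quad(f\in\Pi_\beta,\ \beta>\alpha).
\end{equation}
Here $e\in\Pi_\alpha$ and $f$ are coordinate vectors, and $c\asymp\mu_\alpha$, $c'\asymp\mu_\beta$ are positive. These vectors lie in $\ker M$.

{\bf Step 2.} \emph{Tilting two rings against each other.} Let $\alpha\ne\beta$. The vectors $[e,f]$ and $[f,e]$, with $e\in\Pi_\alpha$ and $f\in\Pi_\beta$, span the isotypic component of $\Pi_\alpha\otimes\Pi_\beta$ for the action of $\Gamma$. By Schur's lemma $M$ preserves each of the four orthogonal planes $\operatorname{span}\{[e,f],[f,e]\}$ given by coordinate vectors $e,f$.

The distance $D$ between a point of ring $\alpha$ and a point of ring $\beta$ does not depend on the points, and $D\asymp1$. We have $\partial_e\partial_f|x|^{-s}=s(s+2)(x\cdot e)(x\cdot f)|x|^{-s-4}$ and $\sum_j(e\cdot\nu_{(\alpha,j)})^2=m_\alpha/2$. So Lemma \ref{off} gives
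$$
[f,e]\cdot M[e,f]=-(1+o(1))\frac{\kappa s(s+2)r_\alpha r_\beta\,m_\alpha m_\beta}{4D^{s+4}(\mu_\alpha\mu_\beta)^{s/2+1}} .
$$
Since $c[e,f]-c'[f,e]\in\ker M$, it follows that
\begin{equation}\label{tilt}
-[e,f]\cdot M[e,f]\asymp m_\alpha m_\beta\,\mu_\alpha^{-s/2-2}\mu_\beta^{-s/2}.
\end{equation}
Thus $M$ has one zero and one negative eigenvalue on each plane.

Let $\mathcal S$ be the span of all $\boldsymbol\tau_\alpha$ and all $[e,f]$. We have shown that $\mathcal S$ is $M$-invariant, that \eqref{kervec} is a basis of the kernel of $M|_{\mathcal S}$, and that $M|_{\mathcal S}$ has index $2N(N-1)$.

{\bf Step 3.} \emph{One ring.} Fix $\alpha$, drop it from $m,\mu,\ell$, and let $M^\alpha$ be the diagonal block of $M$ for this ring. At $i=(\alpha,j)$ we use the orthonormal frame formed by $e_0$, $\tau=\tau_i$, the \emph{normal} vectors $\nu_i,e_{d+1},\dots,e_h$, and the \emph{transverse} vectors $e_b\perp\Pi_\alpha$, $1\le b\le d$. Thus $\sigma=1$ for $\tau$ and the transverse vectors, and $\sigma=0$ for the others. In these frames $M^\alpha$ is block circulant.

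For $-m/2<j\le m/2$, let $A_j(b,a)$ be $\kappa^{-1}\ell^{s+\sigma(a)+\sigma(b)}$ times the entry of $M_{(\alpha,j),(\alpha,0)}$ between the frame vectors $b$ and $a$. The Fourier blocks are
$$\hat A(t)=\sum_jA_je^{-\mathrm ijt},\qquad t\in t_1\mathbb Z\cap(-\pi,\pi],\qquad t_1=\frac{2\pi}m=\frac{\ell}{r_\alpha\mu}.$$
The factors of $\Gamma$ other than $D_{m_\alpha}$ fix the ring pointwise. By Schur's lemma, a transverse vector is therefore not coupled to any other frame vector. The reflection in $z_{2\alpha}$ shows that $A_j(b,a)$ is odd in $j$ (mod $m$) if exactly one of $a,b$ is $\tau$, and even otherwise.

The distance between the two points, multiplied by $\mu$, lies in $[\frac2\pi\ell|j|,\ell|j|]$, and it is $(1+o(1))\ell|j|$ for fixed $j$. Hence Lemma \ref{off} gives
\begin{equation}\label{dom}
|A_j(b,a)|\le C|j|^{-s-\sigma(a)-\sigma(b)}\qquad(j\ne0).
\end{equation}
It also gives, for fixed $j\ne0$ and transverse $f$,
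\begin{align*}
A_j(e_0,e_0)&\to-\tfrac{s^2}4|j|^{-s},& A_j(e_0,\tau)&\to-\tfrac{s^2}2j|j|^{-s-2},\\
A_j(\tau,\tau)&\to s(s+1)|j|^{-s-2},& A_j(f,f)&\to-s|j|^{-s-2},
\end{align*}
while the entries involving a normal vector tend to zero. For $j=0$ we use Lemma \ref{diagonal} and \eqref{bal}. They show that $A_0(e_0,e_0)\to(2s-\frac{s^2}2)\zeta(s)$, that the normal block tends to $-c_*D^2K(r_0,z_0')$ with $c_*=s\zeta(s)B_1/B_2$, and that the entries between $e_0$ and the normal vectors tend to zero. Finally, $M\boldsymbol\tau_\alpha=0$ gives the exact relation $\sum_jA_j(\tau,\tau)=0$. Consequently
$$
\hat A(t)(\tau,\tau)=-\sum_{j\ne0}A_j(\tau,\tau)(1-\cos jt),\qquad \hat A(t)(b,\tau)=-\mathrm i\sum_{j\ne0}A_j(b,\tau)\sin jt\quad(b\ne\tau).
$$

Let $g(t)=\sum_{j\ge1}(1-\cos jt)j^{-s-2}$. Because of \eqref{dom}, $|\sin jt|\le|jt|$ and $1-\cos jt\le j^2t^2$, dominated convergence applies uniformly in $t$. The non-transverse part of $\hat A(t)$ thus equals
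$$\diag(1,t,\mathrm{Id})\,\big(\mathcal A(t)+o(1)\big)\,\diag(1,t,\mathrm{Id}),$$
where
$$
\mathcal A(t)=\begin{pmatrix}-\frac{s^2}2\big(g''+(1-\frac4s)\zeta(s)\big)&\mathrm is^2g'/t\\[2pt]-\mathrm is^2g'/t&-2s(s+1)g/t^2\end{pmatrix}\oplus\big(-c_*D^2K(r_0,z_0')\big).
$$
The matrix $\mathcal A$ is continuous on $[-\pi,\pi]$. By Lemma \ref{lattice}, the determinant of its $2\times2$ block is negative on this closed interval. By ${\bf(K_3)}$, $\mathcal A(t)$ is uniformly invertible, with $1+\iota$ negative eigenvalues. At $t=0$ we remove the direction $\boldsymbol\tau_\alpha\in\mathcal S$. The remaining block is again invertible with $1+\iota$ negative eigenvalues, since its first entry tends to $-s(s-2)\zeta(s)$.

For a transverse $f$, the same argument gives
\begin{equation}\label{trans}
\hat A(t)(f,f)-\hat A(0)(f,f)=2sg(t)+o(t^2).
\end{equation}
The frequencies $\pm t_1$ correspond to the vectors $[e,f]\in\mathcal S$. If $f=e_b$ with $b>2N$, then $\hat A(t_1)(f,f)=0$ by \eqref{kervec}. If $f\in\Pi_\beta$, then $s\ge4$, and \eqref{tilt} gives
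$$|\hat A(t_1)(f,f)|\le Ct_1^2\,\mu_\alpha^{2-s/2}\,m_\beta\mu_\beta^{-s/2}=o(t_1^2).$$
In both cases $\hat A(t)(f,f)=2s(g(t)-g(t_1))+o(t^2+t_1^2)$. The function $g/t^2$ is positive and continuous on $[-\pi,\pi]$. Hence $\hat A(0)(f,f)\le-t_1^2/C$, and $\hat A(t)(f,f)\ge t^2/C$ for $|t|\ge2t_1$.

{\bf Step 4.} \emph{Conclusion.} Let $\mathcal D$ multiply each frame vector $a$ of ring $\alpha$ by
$$\kappa^{-1/2}\ell_\alpha^{s/2}(r_\alpha\mu_\alpha)^{\sigma(a)}\asymp\mu_\alpha^{1+\sigma(a)}.$$
It preserves $\mathcal S$ and $\mathcal S^\perp$. The Fourier blocks of $\mathcal DM^\alpha\mathcal D$ have entries $t_1^{-\sigma(a)-\sigma(b)}\hat A(t)(b,a)$. By Step 3, the restriction of $\bigoplus_\alpha\mathcal DM^\alpha\mathcal D$ to $\mathcal S^\perp$ has a uniformly bounded inverse, and its index is $(1+\iota)|I|+N(d-2)$.

By Lemma \ref{off}, the entries of $\mathcal DM\mathcal D$ between rings $\alpha\ne\beta$ are $O((\mu_\alpha\mu_\beta)^{1-s/2})$. The squared Hilbert--Schmidt norm of that block is at most $Cm_\alpha\mu_\alpha^{2-s}m_\beta\mu_\beta^{2-s}=o(1)$. So $M|_{\mathcal S^\perp}$ is invertible and has the same index. With Step 2 and \eqref{reduction}, we conclude that \eqref{basis} is a basis of $\ker L$ and that
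$$\ind L=|I|+(1+\iota)|I|+N(d-2)+2N(N-1).\qedhere$$
\end{proof}

\section{Construction of the multi-ring solutions}\label{sec3}

Choose $\delta_\m\to0$ as $\min m_\alpha\to\infty$, so slowly that $|\nabla K|\ge1/\min m_\alpha$ on $\partial B_{\delta_\m}(r_0,z_0')$. Let $\mathcal P_\m$ be the set of parameters
$$\mu_\alpha=\lambda_\alpha m_\alpha^{s/(s-2)},\qquad \lambda_\alpha\in[\Lambda/2,2\Lambda],\qquad |(r_\alpha,z'_\alpha)-(r_0,z_0')|\le\delta_\m .$$
Every sequence taken from these sets with $\min m_\alpha\to\infty$ is admissible. Our estimates are therefore uniform on $\mathcal P_\m$.

\begin{lemma}\label{fixed}
There is $\delta_0>0$ such that, for $\min m_\alpha$ large and all parameters in $\mathcal P_\m$, the problem
\begin{equation}\label{nonlinear}
-\Delta u=K\frac{u^p}{|y|}+\sum_lc_l\cdot\chi_l
\end{equation}
has exactly one solution $u=W+\phi$ with $\phi\in E$ and $\|\phi\|_{*,W}\le\delta_0$. It is $\Gamma$-invariant and radial in $y$, and $\|\phi\|_{*,W}\to0$. The vectors $c_l$ depend continuously on the parameters.
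\end{lemma}

\begin{proof}
Take $V=pKW^{p-1}/|y|$. Then \eqref{nonlinear} is \eqref{proj} for $\phi$, with $f=\mathcal E+\mathcal N(\phi)$, where
\begin{equation}\label{error}
\mathcal E=\frac{KW^p-\sum_iU_i^p}{|y|},\qquad \mathcal N(\phi)=K\frac{(W+\phi)^p-W^p-pW^{p-1}\phi}{|y|}.
\end{equation}
By Lemma \ref{basic}(ii), $\|\mathcal E\|_{**,W}\to0$. On the ball of radius $\delta_0\le\frac12$ the same lemma gives $\|\mathcal N(\phi_1)-\mathcal N(\phi_2)\|_{**,W}\le C\delta_0\|\phi_1-\phi_2\|_{*,W}$. Lemma \ref{linear}(c) and the contraction principle yield existence, uniqueness and $\|\phi\|_{*,W}\le C\|\mathcal E\|_{**,W}$. The symmetries follow from uniqueness. For fixed $\m$ and converging parameters, the solutions and multipliers subconverge, by Lemma \ref{reg}(i), to a solution in the same ball. So uniqueness also gives continuity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exist}]
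{\bf Step 1.} \emph{Existence.} By symmetry, $c_{(\alpha,0)}$ determines all $c_{(\alpha,j)}$ and is orthogonal to $\T_{(\alpha,0)}$. We therefore need a zero of the continuous map
$$\Phi=(\mu_\alpha^2c_{(\alpha,0)})_\alpha:\mathcal P_\m\to(\R\times\R^{1+h-d})^N.$$
Lemma \ref{balance} gives $|\Phi-\Phi^0|\le o(1)(1+|\Phi^0|)$, where
$$\Phi^0_\alpha=\Big(B_2\big((\Lambda/\lambda_\alpha)^{s-2}-1\big),\ B_1\mu_\alpha\nabla K(r_\alpha,z'_\alpha)\Big).$$
On $\partial\mathcal P_\m$ we have $|\Phi^0|\ge1/C$, and hence $|\Phi-\Phi^0|<|\Phi^0|$. So $\Phi$ has the same degree as $\Phi^0$, namely $\pm\deg(\nabla K,(r_0,z_0'))^N\ne0$. A zero of $\Phi$ gives $u_\m$.

{\bf Step 2.} \emph{Uniqueness.} Assume ${\bf(K_3)}$. For a polygonal sequence, \eqref{bal} gives
$$\mu_\alpha|(r_\alpha,z_\alpha')-(r_0,z_0')|\to0,\qquad \mu_\alpha m_\alpha^{-s/(s-2)}\to\Lambda.$$
Since $\jx|\nabla\log U|$ is bounded, $W/W_\m\to1$ uniformly. We may thus take $W=W_\m$.

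If the last assertion of the theorem fails, there are two polygonal sequences $u_1\ne u_2$ with the same $\m$. Their difference lies in the kernel of $-\Delta-pK\bar u^{p-1}/|y|$, for a $\Gamma$-invariant function $\bar u$ between $u_1$ and $u_2$. We use Section \ref{sec2} for this operator. A multiple $\xi$ of $u_1-u_2$ has the form $\sum_l\Psi_{l,\pi_l\xi}$ with $\max_l|\pi_l\xi|=1$. We may assume that the maximum is attained at $i=(\alpha,0)$ and that $\pi_i\xi\to a$. By symmetry $a\perp\T_i$, and the $e_0$-component of $\pi_l\xi$ is constant on ring $\alpha$. Lemmas \ref{psi}, \ref{basic}(iv) and \ref{reg}(i) give $|\xi|\le CW$, $\hat\xi\to Z_a$ locally uniformly, and
$$\ell_\alpha^s\hat\xi(\ell_\alpha x)\to-\tfrac s2a_0\bar c\,(|x|^{-s}+\HH)\quad\text{in }H^1_{loc}(B_{3/4}\setminus\{0\}).$$

Subtract the identities \eqref{poh} for $\hat u_1$ and $\hat u_2$, with $\eta=\eta_0(x/\ell_\alpha)$. Normalize as for $\xi$ and multiply by $\mu_\alpha^2$. By \eqref{neck}, \eqref{residue} and \eqref{bal}, the quadratic term tends to $-sB_2a_0b_0$. The other term tends to \eqref{moment}. Hence
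$$(2-s)B_2a_0b_0-B_1\mathsf H\vec a\cdot\vec b=0\quad\text{for all }b.$$
Since $s>2$ and $a\perp\T_i$, condition ${\bf(K_3)}$ forces $a=0$. This contradicts $|a|=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
Let $K_1(r,z_4,\dots,z_h)$ be smooth, constant outside a small neighbourhood of its critical point, and satisfy ${\bf(K_1)}$--${\bf(K_3)}$ in its own variables. In this proof the subscript $q$ labels the terms of the sequence. Put
$$m_q=q!,\quad \mu_q=\Lambda m_q^{s/(s-2)},\quad b_q=(\mu_{q-1}\mu_q)^{1/2},\quad \psi_q(t)=\eta_0(b_qt)-\eta_0(b_{q+1}t)\ge0\quad(q\ge2).$$
Then $\sum\psi_q(t)=1$ for small $t\ne0$, and $\psi_q(t/\mu_q)\to1$ for each $t\ne0$. For $\vartheta=(\vartheta_q)$ in the compact cube $\prod_{q\ge2}[\frac12,2]$ define
$$
K=K_1+f(z_3),\qquad f(z_3)=\frac{|\Delta K_1|}{3r_0^2}\int_0^{z_3}t^3\sum_q\vartheta_q\psi_q(t)\,dt ,
$$
where $\Delta K_1$ is evaluated at the critical point. The functions $f$ are even, non-negative and bounded in $C^3$, with $f''(0)=0$ and $tf'(t)>0$ for small $t\ne0$. So $K$ satisfies ${\bf(K_1)}$ and ${\bf(K_2)}$.

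Add the reflection in $z_3$ to $\Gamma$, add $\R e_3$ to $\T_i$, and keep the centres in $\{z_3=0\}$. Lemmas \ref{linear}--\ref{off} and the proof of Theorem \ref{exist} apply in this setting. The direction $e_3$ drops out of the reduced equations, so only the Hessian of $K_1$ has to be invertible. All estimates are uniform in $\vartheta$. Indeed, they involve $K$ only through $K_1$, $\sup K$, the second-order jet at the critical point, and the modulus of continuity of $D^2K$.

Hence, for $q\ge q_0$ and every $\vartheta$, there is a unique symmetric solution $u$ with $|u/W_{m_q}-1|\le\delta$. By uniqueness and Lemma \ref{reg}, this solution and its matrix $M$, formed with $W=W_{m_q}$, depend continuously on $\vartheta$. The direction $e_3$ decouples by parity. Write $\hat A_q(t)=\hat A(t)(e_3,e_3)$; it satisfies \eqref{trans}.

Difference quotients show that $\partial_{z_3}u\in D^{1,2}$ and $L\partial_{z_3}u=f'u^p/|y|$. Also $\pi_l\partial_{z_3}u=(1+o(1))\mu_qe_3$, independently of $l$. Testing with $\Psi=\Psi_{i,e_3}$ gives
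\begin{equation}\label{test}
(1+o(1))\mu_q^4\,\kappa\ell^{-s-2}\hat A_q(0)=\int\mu_q^3f'(z_3/\mu_q)\frac{\hat u^p\hat\Psi}{|y|}.
\end{equation}
In the rescaled variables $|z_3|\le\rho_l$ for all $l$, and $\sum_l\rho_l^{-\gamma_0}\le C(1+m_q\mu_q^{-\gamma_0})\le C$. By H\"older's inequality,
$$
|z_3|^3\hat W^p\le C\Big(\sum_l\rho_l^{-\gamma_0}\Big)^{p-1}\sum_l\rho_l^{3-ps+(p-1)\gamma_0}\le C\sum_l\rho_l^{-1-\gamma_0};
$$
the last step uses $s-2\ge1-4/s^2$. Since $|\hat\Psi|\le C\jx^{-s-1}$, Lemma \ref{conv} shows that the region $|x|>R$ contributes $O(1/R)$ to \eqref{test}. So the right side of \eqref{test} equals
$$\vartheta_q\frac{|\Delta K_1|}{3r_0^2}\int z_3^3\frac{U^p\partial_{z_3}U}{|y|}+o(1)=-\frac{B_2\vartheta_q}{r_0^2}+o(1).$$
With \eqref{bal} and \eqref{trans} we obtain, uniformly in $\vartheta$,
$$\hat A_q(t_1)=s\zeta(s)\,t_1^2\,(1-\vartheta_q+o(1)),\qquad t_1=2\pi/m_q .$$
After increasing $q_0$, this is positive when $\vartheta_q=\frac12$ and negative when $\vartheta_q=2$. By the Poincar\'e--Miranda theorem, any finitely many of the equations $\hat A_q(2\pi/m_q)=0$, $q\ge q_0$, have a common solution $\vartheta$. By compactness they all do. For this $\vartheta$ and each $q\ge q_0$, \eqref{reduction} gives two independent elements of $\ker L$ that are odd in $z_3$. The rotation gives a third, which is even.
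\end{proof}

\appendix

\section{Local Pohozaev identities}

For $\eta\in C_c^\infty(\R^n)$ and $b\in\R^{1+h}$ put
\begin{gather}
J(f,v)=\int\nabla\eta\cdot(v\nabla f-f\nabla v)=\int v\,(2\nabla\eta\cdot\nabla f+f\Delta\eta),\label{defJ}\\
\mathcal B_b(v)=\int\Big((\nabla v\cdot\nabla\eta)T_bv-\frac12|\nabla v|^2X_b\eta\Big).\notag
\end{gather}

\begin{lemma}
Near the support of $\eta$, let $K$ be $C^1$ and let $f,v\in C^0\cap W^{1,3}\cap W^{2,3/2}$. Then
\begin{equation}\label{green}
\int\eta\,(f\Delta v-v\Delta f)=J(f,v).
\end{equation}
If $v>0$, then
\begin{equation}\label{poh}
\int\eta\Big(-\Delta v-K\frac{v^p}{|y|}\Big)T_bv=\mathcal B_b(v)+\frac1{p+1}\int X_b(\eta K)\frac{v^{p+1}}{|y|}.
\end{equation}
If moreover $-\Delta v=Kv^p/|y|$, and $L$ is the linearized operator at $v$, then
\begin{equation}\label{linpoh}
\int\eta\,(T_bv)Lf=\int\eta\,(X_bK)\frac{v^pf}{|y|}+J(f,T_bv).
\end{equation}
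If $\eta=\eta_0$, $H$ is harmonic in $B_{3/4}$ and $c=s|\mathbb S^{n-1}|$, then
\begin{equation}\label{residue}
J(H,|x|^{-s})=-cH(0),\quad J(H,\partial_e|x|^{-s})=c\,\partial_eH(0),\quad \mathcal B_{e_0}(|x|^{-s}+H)=\tfrac s2cH(0).
\end{equation}
\end{lemma}

\begin{proof}
For smooth functions, \eqref{green} and \eqref{poh} are integrations by parts. One uses $\operatorname{div}(x/|y|)=(n-1)/|y|$ and $(n-1)/(p+1)=s/2$. The general case follows by mollification, since $1/|y|\in L^{3/2}_{loc}$ for $k\ge2$. Differentiating the equation gives $LT_bv=(X_bK)v^p/|y|$ in distributions. As $T_bv\in W^{1,3/2}\cap L^3$, we may test with $\eta f$, which gives \eqref{linpoh}.

The first two formulas in \eqref{residue} follow from $-\Delta|x|^{-s}=c\delta_0$. For $v=|x|^{-s}+H$ and small $\varepsilon$, the divergence theorem gives
$$\mathcal B_{e_0}(v)=-\int_{\partial B_\varepsilon}\Big(\partial_\nu v\,T_{e_0}v-\frac\varepsilon2|\nabla v|^2\Big).$$
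The terms quadratic in $|x|^{-s}$ cancel, and the limit as $\varepsilon\to0$ is $\frac s2cH(0)$.
\end{proof}

The functions to which we apply these identities have the required regularity, by Lemma \ref{reg}(i).

\begin{lemma}\label{balance}
Let $u$ solve \eqref{nonlinear}, with admissible parameters and $u/W\to1$ uniformly. Let $i=(\alpha,0)$, $\mu=\mu_\alpha$, $\ell=\ell_\alpha$ and $\mathbf g=\mu\nabla_zK(P_i)$. Then, with $\HH$ as in Lemma \ref{basic}(iv),
\begin{equation}\label{neck}
\ell^s\hat u(\ell x)\to\bar c\,(|x|^{-s}+\HH)\quad\text{in }H^1_{loc}(B_{3/4}\setminus\{0\}),
\end{equation}
and
$$\mu^2c_i=\big(B_3\mu^2\ell^{-s}-B_2,\ B_1\mathbf g\big)+o(1+|\mathbf g|).$$
\end{lemma}

\begin{proof}
Lemma \ref{basic}(iv) gives $\hat u\le CU$ on $B_{3\ell/4}$, and locally uniform convergence in \eqref{neck}. The Laplacian of $\ell^s\hat u(\ell x)$ is locally $O(1/(\ell|y|))$, so Lemma \ref{reg}(i) gives convergence in $H^1_{loc}$.

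Apply \eqref{poh} to $\hat u$, with $\hat K=K(P_i+x/\mu)$ and $\eta=\eta_0(x/\ell)$. The left side is $c_i\cdot(b+o(1))$. By \eqref{neck} and \eqref{residue}, $\ell^s\mathcal B_b(\hat u)\to\frac s2\kappa\HH(0)b_0=B_3b_0$. The term containing $\hat KX_b\eta$ is $O(\ell^{-s-1})=o(\mu^{-2})$. On the support of $\eta$,
$$\mu^2X_b\hat K=(b_0z+\vec b)\cdot\big(\mathbf g+D_z^2K(P_i)z+o(|z|)\big).$$
By dominated convergence, the last term is therefore $\mu^{-2}\big(B_1\mathbf g\cdot\vec b-B_2b_0+o(1+|\mathbf g|)\big)$.
\end{proof}

\section{Estimates for the Green's function}

\begin{lemma}\label{conv}
For $R>0$ and $0<q<s$,
$$G*\frac1{|y|(R+|x|)^{1+q}}\le \frac{C_q}{(R+|x|)^{q}}.$$
For $R=1$ and $q>s$, the left side is at most $C_q\jx^{-s}$.
\end{lemma}

\begin{proof}
Since $k\ge2$, we have $\int_{B_r(x)}|y'|^{-1}dx'\le Cr^{s+1}$ for all $x$ and $r$. Let $D=R+|x|$, and sum over dyadic shells. The regions $|x'-x|<D/2$ and $|x'|>2D$ each contribute $O(D^{-q})$. The rest contributes at most $CD^{-s}\int_{B_{2D}}|y'|^{-1}(R+|x'|)^{-1-q}dx'$. This is $O(D^{-q})$ in the first case and $O(D^{-s})$ in the second.
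\end{proof}

For $\sigma=0$, the next lemma is a form of the classical $3G$ inequality.

\begin{lemma}\label{3G}
Let $0\le\sigma\le1$, $w=w_{i,\sigma}$ and $F=|f|/w$. If $\sigma>0$, assume that $f$ has zero integral over every ball centred at $P_i$. Then
$$|G*f(x)|\le Cw(x)\big(G*F(x)+G*F(P_i)\big).$$
In particular $\|G*f\|_{*,W}\le C\|G*(|f|/W)\|_{L^\infty}$ for every $f$.
\end{lemma}

\begin{proof}
By scaling let $P_i=0$ and $\mu_i=1$. Outside the ball $A=\{x':\langle x'\rangle\le\jx/2\}$ we have $w(x')\le Cw(x)$, which gives the first term. On $A$ we have $|x'|\le|x|/2$ and $|x|\ge1$. If $\sigma=0$, then $G(x-x')\le Cw(x)$ there. If $\sigma>0$, we may replace $G(x-x')$ by $G(x-x')-G(x)$, which is $O(|x'|^\sigma w(x))$. In both cases $A$ contributes at most $Cw(x)\int|x'|^\sigma wF\le Cw(x)\,G*F(0)$. For the last assertion write $f=\sum_ifU_i/W$.
\end{proof}

\begin{lemma}\label{reg}
Let $|V|\le C\jx^{-2}/|y|$.
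\begin{itemize}
\item[(i)] The functions with $|v|\le1$ and $|\Delta v|\le1+1/|y|$ in $B_2(x_0)$ are bounded in $W^{2,3/2}(B_1(x_0))$, and satisfy $|\nabla v|\le C\log(2+1/|y|)$ in $B_1(x_0)$. They form a precompact set in $C^0\cap H^1(B_1(x_0))$.
\item[(ii)] If $F\ge0$, then $\int Fv^2\le\|G*F\|_{L^\infty}\|v\|^2$. The form $\int Vv^2$ is compact on $D^{1,2}$.
\item[(iii)] Let $v\in D^{1,2}$ solve $-\Delta v=Vv+f$, where $|f|\le C\jx^{-1-q}/|y|$ and $q>s$. Then $v$ is continuous and $v=O(\jx^{-s})$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The first bound is the Calder\'on--Zygmund estimate. For the second, consider $\int_{B_3(x)}|x-x'|^{1-n}|y'|^{-1}dx'$. The ball $|x-x'|<\min\{1,|y|/2\}$ contributes $O(1)$, and so does each larger dyadic shell. Compactness follows from the two bounds.

(ii) The positive function $\phi=G*F$ satisfies $-\Delta\phi\ge F\phi/\|\phi\|_{L^\infty}$. Testing with $v^2/\phi$, for $v\in C_c^\infty$, gives the inequality. Compactness follows from Rellich's theorem, because the parts of $|V|$ on $\{|x|>R\}$ and on $\{|y|<1/R\}$ have uniformly small potentials for large $R$.

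(iii) Subtracting $G*f$ and using Lemma \ref{conv}, we may assume $|f|\le C\jx^{-n}/|y|$. The bounds on $V$ and $f$ are then invariant under the Kelvin transform, so it suffices to prove local boundedness. This follows by Moser's iteration from the inequality $(k-1)\int\varphi^2/|y|\le2\|\varphi\|_{L^2}\|\nabla\varphi\|_{L^2}$, which comes from $\operatorname{div}_y(y/|y|)=(k-1)/|y|$. Continuity follows from (i).
\end{proof}

\section{Basic estimates and lemmas}

\begin{lemma}\label{basic}
The following hold along an admissible sequence.
\begin{itemize}
\item[(i)] $\epsilon:=\max_i\sum_{l\ne i}(\mu_l|P_l-P_i|)^{-\gamma}\to0$. If $P_i$ is a centre nearest to $x$, then $\sum_{l\ne i}\rho_l(x)^{-\gamma}\le2\epsilon$.
\item[(ii)] On $B_{R/\mu_i}(P_i)$ we have $W=(1+o(1))U_i$ and $C_R^{-1}\le|y|\V/\mu_i\le C$. Moreover $W^{p-1}/|y|\le C\V$ in $\R^n$, and $W^{p-1}/|y|\le CR^{-1/s}\V$ outside the cores. The error in \eqref{error} satisfies $\|\mathcal E\|_{**,W}\to0$.
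\item[(iii)] $G*\V\le C\omega\le C$. If $F$ is negligible at $l$, uniformly for $l\in I'\subset I$, then $G*|F|\le o(1)+C\sum_{l\notin I'}\rho_l^{-\gamma}$.
\item[(iv)] Let $i=(\alpha,0)$ and $\HH(x)=\sum_{j\in\mathbb Z\setminus\{0\}}|x-(0,j\tau_i)|^{-s}$, so that $\HH(0)=2\zeta(s)$. Then $\ell_\alpha^s(\hat W-U)(\ell_\alpha x)\to\bar c\,\HH(x)$ uniformly in $B_{3/4}$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Within a ring, $|P_{(\alpha,j)}-P_{(\alpha,0)}|\asymp|j|/m_\alpha$ for $|j|\le m_\alpha/2$. Different rings are at distance $\asymp1$. Hence $\epsilon\le C\sum_\alpha m_\alpha\mu_\alpha^{-\gamma}\le C\sum_\alpha\mu_\alpha^{-1/s}$. If $P_i$ is nearest to $x$, then $|x-P_l|\ge|P_i-P_l|/2$.

(ii) By (i), $P_i$ is the nearest centre on its core. There, with $D=|P_i-P_l|$, we have $U_l\le C\mu_i^{s/2}(\mu_i\mu_lD^2)^{-s/2}$ and $\mu_l/\rho_l\le2/D\le\mu_i$. The first two claims now follow from (i). Since $p-1=2/s<1$,
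$$W^{p-1}\le\sum_lU_l^{p-1}\le C\sum_l\mu_l\rho_l^{-1-\gamma}\rho_l^{-1/s},$$
which gives the next two. Finally, $|y||\mathcal E|$ is $O(W^p)$ everywhere and $o(W^p)$ on the cores, and $R$ is arbitrary.

(iii) By Lemma \ref{conv}, the potential of the $l$-th term $\V_l$ of $\V$ is $O(\rho_l^{-\gamma})$. The potential of its part outside the $l$-th core is $O((R+\rho_l)^{-\gamma})$. Write $F=\sum_lF\V_l/\V$. By (i), the terms with $l\in I'$ contribute at most $o(1)+CR^{-\gamma}$, for every $R$.

(iv) The bubbles of ring $\alpha$ give $\bar c\,\HH$, by dominated convergence. Another ring $\beta$ contributes $O(\mu_\alpha^{2-s/2}m_\beta\mu_\beta^{-s/2})$. This tends to zero, because $s\ge4$ when $N\ge2$.
\end{proof}

The function $g$ in the next lemma appears in \cite{MW}, in a related inequality without the term $(1-\frac4s)\zeta(s)$.

\begin{lemma}\label{lattice}
Let $s\ge3$ be an integer and $g(t)=\sum_{j\ge1}(1-\cos jt)j^{-s-2}$. Then
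$$t^{-2}\Big[(s+1)\,g\,\Big(g''+\Big(1-\frac4s\Big)\zeta(s)\Big)-s\,(g')^2\Big]$$
extends to a negative continuous function on $[-\pi,\pi]$.
\end{lemma}

\begin{proof}
Write $\zeta=\zeta(s)$. The function is even, and its limit at $0$ is $-(s+2)\zeta^2/s$. Let $0<t\le\pi$. From $1-\cos jt\le j^2(1-\cos t)$ we get $0<g\le\zeta(1-\cos t)$. Next, $g''\le\zeta-(1-\cos t)$, and $(1-\frac2s)\zeta<1$ because $\zeta<s/(s-1)$. Hence
$$g''+\Big(1-\frac4s\Big)\zeta<\Big(1-\frac2s\Big)\zeta\,(1+\cos t).$$
Inserting $j^{-s-1}=\frac1{s!}\int_0^\infty x^se^{-jx}dx$ into the series for $g'$ gives
$$
g'=\frac{\sin t}{2\,s!}\int_0^\infty\frac{x^s\,dx}{\cosh x-\cos t}\ge\frac{\sin t}{2\,s!}\int_0^\infty\frac{x^s\,dx}{\cosh x+1}=(1-2^{1-s})\zeta\sin t .
$$
Since $s^22^{2-s}\le\frac92<s+2$, we have $(s+1)(s-2)\le s^2(1-2^{1-s})^2$. Therefore
$$(s+1)\,g\,\Big(g''+\Big(1-\frac4s\Big)\zeta\Big)<(s+1)\Big(1-\frac2s\Big)\zeta^2\sin^2t\le s\,(g')^2.\qedhere$$
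\end{proof}

\begin{lemma}\label{upgrade}
Let $N=1$. If solutions $u$ of \eqref{eq} satisfy \eqref{weak} for admissible parameters, then $u/W\to1$ uniformly in $\R^n$.
\end{lemma}

\begin{proof}
Let $Y$ be the sum in \eqref{weak}. We claim that $G*(Y^{p-1}/|y|)\le C$. Dilate by $\mu$, so that the bubbles have unit size, and let $\rho=\min_l\rho_l$. The centres are $\asymp\ell$ apart on a circle, and $\frac s2+\gamma_0>1$. Hence
$$Y\le C\rho^{-s/2-\gamma_0}\min\{m,1+\rho/\ell\}.$$
The set $\{\rho\le r\}$ is covered by balls of radius $2r$ around $r$-separated points of the circle. So the potential of $|y|^{-1}\mathbf 1_{\{\rho\le r\}}$ is at most $Cr\sum_{j\ge1}j^{-s}$. Recall that $m\asymp\mu^{\gamma_0}$ and $\ell\asymp\mu^{1-\gamma_0}$. Summing over $r=1,2,4,\dots$, we obtain
$$
G*\frac{Y^{p-1}}{|y|}\le C\sum_r\Big(r^{-\gamma_0}+\min\big\{(r/\mu)^{1-\gamma_0},(r/\mu)^{-\gamma_0}\big\}\Big)^{2/s}\le C .
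$$

Let $\phi=u-W$ and $\theta=\|\phi\|_{*,W}$. For each fixed $u$ we have $u=O(\jx^{-q})$ with some $q>s/2$. Lemma \ref{conv} improves $q$ to $pq-1>q$, and after finitely many steps to $s$. So $\theta<\infty$. Now
$$|\Delta\phi|\le|\mathcal E|+C\big(W^{p-1}+o(1)Y^{p-1}\big)\frac{|\phi|}{|y|},$$
and $\phi/W\to0$ on the cores by \eqref{weak}. Lemmas \ref{3G} and \ref{basic}, with the claim, give $\theta\le o(1)+(CR^{-1/s}+o(1))\theta$ for every $R$. Thus $\theta\to0$.
\end{proof}

\end{document}
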